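\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\dd}{\mathcal D}
\newcommand{\pp}{\mathcal P}
\newcommand{\cc}{\mathcal C}
\newcommand{\nn}{\mathcal N}
\newcommand{\oo}{\mathcal O}
\newcommand{\ii}{\mathcal I}
\newcommand{\lh}{\mathcal L(\mathcal H)}
\newcommand{\trh}{\mathcal T(\mathcal H)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
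\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,{\rm d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Covariant instruments with an arbitrary stability subgroup]{Covariant quantum instruments with an arbitrary stability subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible representation $U$ of a Lie group or an almost connected group $G$ is shown to admit a covariant instrument on $G/H$ exactly when $U$ is contained in the representation induced by $U|_H$. The closed subgroup $H$ is arbitrary, and the instrument can be chosen of L\"uders type. The criterion is made explicit for algebraic groups, and it is shown to fail for general locally compact groups.
\end{abstract}

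\maketitle

\section{Introduction}\label{sec:intro}

An instrument, in the sense of Davies and Lewis \cite{DaLe70}, records the statistics of a quantum measurement together with the change of state that it causes. Suppose that a group $G$ acts on the system through a unitary representation $U$, and transitively on the outcome space $\Omega=G/H$. One then wants to know whether some instrument respects both actions, and what all such instruments look like.

Compact groups were treated in \cite{Davies70} and \cite{ChDaPe09}, and Abelian groups in \cite{Holevo98}. Carmeli, Heinosaari and Toigo \cite[Theorem 3]{CHT09} answered both questions when $U$ is irreducible and $H$ is compact. In that case a covariant instrument exists if and only if $U$ is square integrable. Haapasalo and Pellonp\"a\"a \cite{HaPe17},\cite{HaPe21} extended the description to reducible representations, again for compact $H$. For noncompact $H$ there are results on particular groups, such as the Weyl group \cite{CHT11}, and there is the theory of covariant \emph{observables} of Cassinelli and De Vito \cite{CaDe03}. We know of no earlier existence criterion for instruments with a general stability subgroup.

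Here we remove the compactness of $H$. Square integrability is then no longer necessary, and the existence of a covariant observable is no longer sufficient. Our main result, Theorem \ref{teo:main}, says that for an irreducible representation of any Lie group, or of any almost connected group, a covariant instrument exists if and only if
\[
U\subset\Ind_H^G(U|_H).
\]
It also says that this is equivalent to an orthogonality relation on $G/H$ for a single selfadjoint operator. The proof uses the fact that an instrument, unlike an observable, can be applied repeatedly. This brings in high tensor powers of an auxiliary representation, which we control by a polynomial decay estimate. The use of tensor powers goes back to Howe and Moore \cite{HoMo79}, who treated algebraic groups. Decay without a rate was proved for general connected Lie groups by Adams \cite{Adams}.

Section \ref{sec:def} contains the definitions. In Section \ref{sec:structure} we parametrize the covariant instruments for arbitrary $G$, $H$ and $U$. This is a short combination of results of \cite{CHT09} and \cite{CaDe03}, and it does not decide existence. Sections \ref{sec:square} and \ref{sec:decay} prepare the existence theorem, which is proved in Section \ref{sec:irr}. In Section \ref{sec:alg} we reduce the criterion, for algebraic groups, to square integrability modulo a normal subgroup, and we apply it to simple groups and to the Poincar\'e group. Section \ref{sec:counter} shows that the criterion is false for a certain totally disconnected group. Projective representations are covered in Section \ref{sec:proj}.

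\section{Basic definitions}\label{sec:def}

Hilbert spaces are complex and separable, and scalar products are linear in the first entry. Representations are unitary and strongly continuous, and $U\subset V$ means that $U$ is equivalent to a subrepresentation of $V$. We write $\lh$ and $\trh$ for the bounded and the trace class operators on $\hh$.

Let $G$ be a locally compact second countable group, $U$ a representation of $G$ in $\hh$, and $H$ a closed subgroup. Put $\Omega=G/H$ and $\dot g=gH$. For $h\in H$ let $\delta(h)=\Delta_H(h)/\Delta_G(h)$ be the ratio of the modular functions. Fix a continuous function $\rho>0$ on $G$ with $\rho(e)=1$ and $\rho(gh)=\delta(h)\rho(g)$. The associated quasi-invariant measure $\mu$ on $\Omega$ satisfies
\begin{equation}\label{eq:mu}
\mu(xX)=\int_X\frac{\rho(xg)}{\rho(g)}\de\mu(\dot g),
\end{equation}
and its null sets are the sets with Haar null preimage in $G$ \cite[Sec.~2.6]{Folland}. By Fubini's theorem, every probability measure $\tau$ on $\Omega$ therefore has the following property:
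\begin{equation}\label{eq:null}
\mu(X)=0\quad\Longrightarrow\quad (x\tau)(X)=0\ \text{ for almost all }x\in G .
\end{equation}
We denote by $\Lambda$ the quasi-regular representation in $L^2(\Omega,\mu)$, and recall that $\Lambda\otimes U\simeq\Ind_H^G(U|_H)$.

\begin{definition}
An \emph{instrument} on $\Omega$ assigns to each Borel set $X\subset\Omega$ a completely positive map $\ii_X$ on $\trh$, so that $X\mapsto\ii_X(T)$ is $\sigma$-additive for each $T$ and $\ii_\Omega$ preserves the trace. It is \emph{$U$-covariant} if
\[
\ii_{gX}(T)=U_g\,\ii_X(U_g^*TU_g)\,U_g^*\qquad\forall g,\ X,\ T.
\]
\end{definition}

An \emph{observable} on a standard Borel $G$-space is a normalized positive operator valued measure $E$. It is $U$-covariant if $E(gX)=U_gE(X)U_g^*$. A covariant instrument gives the covariant observable $X\mapsto\ii_X^*(I)$, where $\ii_X^*$ is the adjoint map on $\lh$.

We will use the dilation theorem \cite[Theorem 1]{CHT09}. It states that every $U$-covariant instrument has the form
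\begin{equation}\label{eq:dil}
\ii_X^*(A)=W^*(P(X)\otimes A)W ,
\end{equation}
where $D$ is a representation of $G$ in a space $\kk$, $P$ is a $D$-covariant projection valued measure on $\Omega$, and $W:\hh\to\kk\otimes\hh$ is an isometry intertwining $U$ with $D\otimes U$. Conversely, any such triple defines a $U$-covariant instrument.

\section{General structure theorem}\label{sec:structure}

Let $\dd$ be the G{\aa}rding domain, that is, the span of the vectors $\int f(g)U_gv\de g$ with $f\in C_c(G)$ and $v\in\hh$. Let $\pp$ be the convex set of linear maps $\Phi$ from $\lh$ to the sesquilinear forms on $\dd$ with the following properties, where $p(v)=\Phi(I)(v,v)^{1/2}$:
\begin{enumerate}
\item $\sum_{i,j}\Phi(A_j^*A_i)(v_i,v_j)\ge0$ for all finite families, and each functional $A\mapsto\Phi(A)(u,v)$ is normal;
\item $\Phi(U_h^*AU_h)(U_h^*u,U_h^*v)=\delta(h)\Phi(A)(u,v)$ for all $h\in H$;
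\item $p(U_gv-v)\to0$ as $g\to e$, for all $v\in\dd$;
\item $\int_\Omega\rho(g)^{-1}p(U_g^*v)^2\de\mu(\dot g)=\norm v^2$ for all $v\in\dd$.
\end{enumerate}

\begin{theorem}\label{teo:structure}
The formula
\begin{equation}\label{eq:seed}
\scal{\ii_X^*(A)u}{v}=\int_X\rho(g)^{-1}\,\Phi(U_g^*AU_g)(U_g^*u,U_g^*v)\de\mu(\dot g),\qquad u,v\in\dd,
\end{equation}
defines an affine bijection from $\pp$ onto the set of $U$-covariant instruments on $\Omega$.
\end{theorem}

\begin{proof}
Let $\Phi\in\pp$. Property (1) and the Cauchy--Schwarz inequality give $|\Phi(A)(u,v)|\le\norm Ap(u)p(v)$. Together with (3) and normality, this shows that the integrand in \eqref{eq:seed} is continuous in $g$. By (2) it depends only on $\dot g$. By (4) the integral is at most $\norm A\norm u\norm v$ in modulus, so it defines an operator $\ii_X^*(A)$, and $\ii_\Omega^*(I)=I$. Complete positivity follows from (1), normality and $\sigma$-additivity from dominated convergence, and covariance from \eqref{eq:mu}. Since $\mu$ has full support, the instrument determines the continuous integrand. Its value at $g=e$ is $\Phi(A)(u,v)$, so the correspondence is injective.

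Now let $\ii$ be given by \eqref{eq:dil}. By the imprimitivity theorem, $(D,P)$ is induced by a representation $\sigma$ of $H$ in a space $\mathcal V$. The elements of $\kk\otimes\hh$ are then functions $F:G\to\mathcal V\otimes\hh$, with $\norm F^2=\int\rho(g)^{-1}\norm{F(g)}^2\de\mu(\dot g)$. The formula $(W'v)(g)=(I\otimes U_g^*)(Wv)(g)$ defines an isometry intertwining $U$ with $\Ind_H^G(\sigma\otimes U|_H)$. By the weak Frobenius theorem of \cite{CaDe03}, the function $W'v$ is continuous for $v\in\dd$, and the map $Bv=(W'v)(e)$ satisfies
\[
(W'v)(g)=BU_g^*v,\qquad BU_h^*=\delta(h)^{1/2}(\sigma_h\otimes U_h)^*B .
\]
Hence $\Phi(A)(u,v)=\scal{(I\otimes A)Bu}{Bv}$ has properties (1)--(4), and \eqref{eq:dil} becomes \eqref{eq:seed}.
\end{proof}

The rest of the paper determines when $\pp$ is nonempty.

\section{Square integrability modulo a subgroup}\label{sec:square}

For a selfadjoint operator $C$ we set $\norm{Cv}=\infty$ when $v$ is outside its domain.

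\begin{definition}\label{def:strong}
The representation $U$ is \emph{strongly square integrable modulo $H$} if there is a positive selfadjoint operator $C$ in $\hh$ such that $U_hCU_h^*=\delta(h)^{1/2}C$ for all $h\in H$, and
\begin{equation}\label{eq:orth}
\int_\Omega\rho(g)^{-1}\norm{CU_g^*v}^2\de\mu(\dot g)=\norm v^2\qquad\forall v\in\hh .
\end{equation}
\end{definition}

This is stronger than the notion studied in \cite{CaDe03}, where a possibly nonclosable map takes the place of $C$. Given $C$, put $C_{\dot g}=\rho(g)^{-1/2}U_gCU_g^*$. Then $(Wv)(\omega)=C_\omega v$ is an isometry intertwining $U$ with $\Lambda\otimes U$. Through \eqref{eq:dil} it gives the covariant instrument of L\"uders type
\begin{equation}\label{eq:luders}
\scal{\ii_X^*(A)u}{v}=\int_X\scal{AC_\omega u}{C_\omega v}\de\mu(\omega).
\end{equation}
If $U$ is irreducible, it is enough that the integral in \eqref{eq:orth} be finite and nonzero for one vector. Indeed, $W$ is then a nonzero densely defined closed intertwiner, hence a multiple of an isometry, as in \cite{DuMo76}.

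We will produce the operator $C$ by smearing an observable.

\begin{lemma}\label{lem:smear}
Let $E$ be a $U$-covariant observable on a standard Borel $G$-space $\Xi$. Let $(\nu_y)_{y\in\Xi}$ be a Borel family of probability measures on $\Omega$ such that $\nu_y\ll\mu$ and $\nu_{gy}=g\nu_y$ for all $y$ and $g$. Then $U$ is strongly square integrable modulo $H$.
\end{lemma}

\begin{proof}
Choose jointly Borel densities and put $f(y,x)=\rho(x)\frac{{\rm d}\nu_y}{{\rm d}\mu}(\dot x)$. Then $f(y,xh)=\delta(h)f(y,x)$. By \eqref{eq:mu}, for each $g$ and $y$ we have $f(gy,gx)=f(y,x)$ for almost all $x$. Define the Borel function
\[
k(y)=\operatorname*{ess\,sup}_{x\in G}f(xy,x)\in[0,\infty].
\]
It satisfies $k(h^{-1}y)=\delta(h)k(y)$ for all $h\in H$ and all $y$.

Fix $y$. By Fubini's theorem, almost every $x$ has the property that $f(x'x^{-1}y,x')=f(y,x)$ for almost all $x'$. For such $x$ we get $k(x^{-1}y)=f(y,x)$. Thus
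\begin{equation}\label{eq:k}
\int_\Omega\rho(x)^{-1}k(x^{-1}y)\de\mu(\dot x)=1\qquad\forall y\in\Xi .
\end{equation}

The quadratic form $a(v)=\int k(y)\de\scal{E(y)v}{v}$ is an increasing limit of bounded positive forms, so it is closed. Covariance gives $a(U_x^*v)=\int k(x^{-1}y)\de\scal{E(y)v}{v}$. Hence $a(U_h^*v)=\delta(h)a(v)$, and \eqref{eq:k} yields $\int\rho(x)^{-1}a(U_x^*v)\de\mu(\dot x)=\norm v^2$. In particular $a(U_x^*v)<\infty$ for almost all $x$, so $a$ is densely defined. Take the positive selfadjoint operator $C$ with $a(v)=\norm{Cv}^2$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $N$ be a closed normal subgroup of $G$.
\begin{itemize}
\item[(a)] If there is a $U$-covariant observable on $G/N$, and $N$ preserves a probability measure on $\Omega$, then $U$ is strongly square integrable modulo $H$.
\item[(b)] There is a $U$-covariant observable on $G/N$ if and only if $U\subset\Ind_N^G(U|_N)$.
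\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\tau$ be an $N$-invariant probability measure and $f$ a probability density on $G$. The measure $\nu=\int f(x)\,x\tau\de x$ is $N$-invariant, and $\nu\ll\mu$ by \eqref{eq:null}. Apply Lemma \ref{lem:smear} with $\nu_{gN}=g\nu$.

(b) One implication is (a) with $H=N$. For the other, compress the canonical projection valued measure of the induced representation.
\end{proof}

When the conditions in (b) hold, we call $U$ \emph{square integrable modulo $N$}. For $N=\{e\}$ this means that $U$ is contained in a multiple of the regular representation, which is ordinary square integrability.

\begin{lemma}\label{lem:tau}
Suppose that a closed normal subgroup $N$ preserves a probability measure on $\Omega$. For $\omega\in\Omega$ with stabilizer $G_\omega$, let $L$ be the closure of $NG_\omega$. Then the orbit $L\omega$ carries a unique $L$-invariant probability measure.
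\end{lemma}

\begin{proof}
We may assume $G_\omega=H$. The group $N$ acts trivially on $G/L$. Disintegrating an $N$-invariant probability measure over $G/L$, we obtain one on a single fibre. After a translation this fibre is $L/H$. Convolution with a probability density on $L$ then gives an $N$-invariant probability measure $\tau$ that is absolutely continuous on $L/H$.

An $N$-invariant element of $L^\infty(L/H)$ lifts to an element of $L^\infty(L)$ that is right invariant under both $N$ and $H$, and hence is constant. So $N$ is ergodic on $L/H$, and $\tau$ is its only absolutely continuous invariant probability measure. As $L$ normalizes $N$, it fixes $\tau$. Finally, invariant measures on a homogeneous space are unique up to a factor.
\end{proof}

\section{A decay estimate}\label{sec:decay}

In this section $G$ is a connected Lie group. Its Lie algebra $\fg$ has dimension $d$ and carries a Euclidean norm. We write $\lesssim$ for an inequality up to a constant factor. Consider the $\Ad$-invariant open set
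\[
\oo(\fg)=\{Y\in\fg\mid\text{all eigenvalues of }\ad Y\text{ have modulus}<1\}.
\]
For a representation $\pi$ of $G$, write $\pi(\exp tY)=e^{it\widehat Y}$ and define
\begin{equation}\label{eq:R}
R(Y)=(I+\widehat Y^2)^{-1}=\frac12\int_\R e^{-|t|}\pi(\exp tY)\de t .
\end{equation}
This is an injective positive contraction, and $R(\Ad_gY)=\pi(g)R(Y)\pi(g)^*$.

We need three known facts.

\emph{Decay for simple groups} (\cite[Theorem 3.1]{KaSp94}, combined with the Cartan decomposition). Let $S$ be a connected noncompact simple Lie group with finite centre, and $\pi$ a nontrivial irreducible representation of $S$. There are $\eps>0$ and a Sobolev norm $\norm\cdot_k$ such that, for all smooth vectors $u,v$ and all $s\in S$,
\begin{equation}\label{eq:KS}
|\scal{\pi(s)u}{v}|\lesssim\norm{\Ad s}^{-\eps}\norm u_k\norm v_k .
\end{equation}
By the Cauchy--Schwarz inequality the same holds for multiples of $\pi$.

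\emph{The {\L}ojasiewicz inequality} \cite[Sec.~2.6]{BCR98}. If a polynomial $q\ge0$ on $\R^d$ has a nonempty zero set, then on the unit ball the distance from that set is $\lesssim q^{\theta/2}$ for some $\theta\in(0,1]$.

\emph{A sublevel estimate.} Let $\mathcal F$ be a finite dimensional normed space of real analytic functions on $G$, and let $K\subset G$ be compact. There is $\eps>0$ such that, for $0\neq\varphi\in\mathcal F$ and $b>0$,
\begin{equation}\label{eq:sub}
{\rm Haar}\{g\in K\mid|\varphi(g)|\le b\norm\varphi\}\lesssim b^{\eps}.
\end{equation}
To see this, fix $\varphi_0$ of norm one and $g_0\in K$. In a chart, some directional derivative of $\varphi_0$, of order $j\ge0$, is nonzero at $g_0$. It stays bounded away from zero for $(\varphi,g)$ near $(\varphi_0,g_0)$. If $j=0$, the sublevel set is locally empty for small $b$. If $j\ge1$, the one-dimensional sublevel lemma \cite{CCW99} and Fubini's theorem give the local bound $\lesssim b^{1/j}$. Compactness then gives \eqref{eq:sub}.

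\begin{proposition}\label{prop:decay}
Suppose that the analytic subgroups of $G$ corresponding to the simple ideals of $\fg$ have finite centre. Let $\pi$ be a factor representation of $G$ with discrete kernel. Then there is $\eps>0$ such that the vectors $\xi$ satisfying
\begin{equation}\label{eq:decay}
\sup_{Y\in\oo(\fg)}(1+|Y|)^\eps\,\norm{R(Y)^{1/2}\xi}<\infty
\end{equation}
form a dense subspace. More precisely, this holds for every $\eps$ for which some $\xi\neq0$ satisfies \eqref{eq:decay}.
\end{proposition}

\begin{proof}
For fixed $\eps$ these vectors form a subspace that is invariant under $\pi(G)$ and its commutant. As $\pi$ is a factor representation, the subspace is zero or dense. It remains to find one nonzero $\xi$ and one $\eps$.

A smooth unit vector $\xi$ will be chosen in step (A). Put $w(Y)=\norm{R(Y)^{1/2}\xi}$, and note that $w(tY)$ is nonincreasing in $t\ge0$. Call a subset of $\fg$ \emph{good} if $w(Y)\lesssim(1+|Y|)^{-\eps}$ on it for some $\eps>0$. Bounded sets are good, and so are finite unions of good sets. Let $\nn$ be the cone of $\ad$-nilpotent elements, $\fm\subset\nn$ the nilradical of $\fg$, and $\fz$ the centre of $\fm$. We show in turn that $\fz$, $\fm$, $\nn$ and $\oo(\fg)$ are good.

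\medskip
(A) \emph{The vector $\xi$ can be chosen so that $\fz$ is good.}
We may assume $\fz\ne0$. Write $\pi(\exp Z)=\int_{\fz^*}e^{i\ell(Z)}\de F(\ell)$ for $Z\in\fz$, and put
\[
\varphi_{\ell,Z}(g)=\ell(\Ad_g^{-1}Z),\qquad \fz_\ell=\{Z\in\fz\mid\varphi_{\ell,Z}\equiv0\}.
\]
The map $\ell\mapsto\fz_\ell$ is Borel and $G$-invariant. The spectral projections of invariant sets are central in $\pi(G)''$, so this map is $F$-almost everywhere constant. The representation is trivial on the exponential of the constant value, which must therefore be $0$. Hence there is a compact set $B\subset\fz^*$ with $F(B)\ne0$ and $\fz_\ell=0$ for all $\ell\in B$.

The functions $\varphi_{\ell,Z}$ lie in a finite dimensional space of analytic functions. By compactness, $\norm{\varphi_{\ell,Z}}\gtrsim|Z|$ for $\ell\in B$. Choose $\xi_0$ in the range of $F(B)$ and $f\in C_c^\infty(G)$ such that $\xi=\pi(f)\xi_0$ is a unit vector, and let $K$ be the support of $f$. Then
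\[
w(Z)^2\lesssim\int_K\norm{R(Z)^{1/2}\pi(g)\xi_0}^2\de g\lesssim\sup_{\ell\in B}\int_K\frac{{\rm d}g}{1+\varphi_{\ell,Z}(g)^2}.
\]
By \eqref{eq:sub} with $b=|Z|^{-1/2}$, the right-hand side is $\lesssim|Z|^{-\eps/2}+|Z|^{-1}$.

\medskip
(B) \emph{If $\cc\subset\nn$ is a good cone, $c>0$ and $0<\theta\le1$, then the set $\{Y\mid\dist(Y,\cc)\le c|Y|^{1-\theta}\}$ is good.}
Let $Y\in\fg$ and $Z\in\nn$. The derivative of $s\mapsto\pi(\exp(t-s)Y)\pi(\exp sZ)\xi$ has norm
\[
\norm{{\rm d}\pi(e^{-s\ad Z}(Z-Y))\xi}\lesssim|Y-Z|\,(1+|s||Z|)^d .
\]
Integrating in $s$ and using \eqref{eq:R}, we get
\begin{equation}\label{eq:pert}
|w(Y)^2-w(Z)^2|\lesssim|Y-Z|\,(1+|Z|)^d .
\end{equation}
Now let $Y$ be a large element of the set in question. Pick $Z\in\cc$ with $|Y-Z|\le2c|Y|^{1-\theta}$, so that $|Z|$ is comparable to $|Y|$. Put $a=\theta/(2d+2)$ and $s=|Y|^{a-1}\le1$. Applying \eqref{eq:pert} to $sY$ and $sZ$ gives
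\[
w(Y)^2\le w(sY)^2\lesssim w(sZ)^2+|Y|^{a-\theta+ad}\lesssim|Y|^{-2a\eps}+|Y|^{-\theta/2}.
\]

\medskip
(C) \emph{Elements with a large action on an ideal.} This step is a quantitative form of the Mautner argument; compare \cite{Adams}. For $\cc\subset\nn$ and an ideal $\fa$, put
\[
\cc[\fa]=\{Y\in\cc\mid\norm{\ad Y|_\fa}\ge|Y|^{1/2}\}.
\]
For $\fa=0$ this set is trivially good. For $\fa\neq 0$ we claim that it is good provided that, for some $\eps\in(0,1)$,
\begin{equation}\label{eq:coef}
|\scal{\pi(\exp tY)\xi}{\xi}|\lesssim\norm{e^{t\ad Y}|_\fa}^{-\eps}\qquad\forall Y\in\cc,\ t\in\R .
\end{equation}
Indeed, a nilpotent operator $M$ on $\fa$ satisfies $\norm{e^M}\ge1$, and the finite series for the logarithm gives $\norm M\lesssim\norm{e^M}^d$. For $Y\in\cc[\fa]$ the right-hand side of \eqref{eq:coef} is thus $\lesssim(|t||Y|^{1/2})^{-\eps/d}$, and the claim follows from \eqref{eq:R}.

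Moreover, \eqref{eq:coef} holds whenever the set
\begin{equation}\label{eq:set}
\{e^{t\ad Y}X\mid Y\in\cc,\ t\in\R,\ X\in\fa,\ |X|\le1\}
\end{equation}
is good. This is because, for $g\in G$ and $|X|\le1$,
\[
|\scal{\pi(g)\xi}{\xi}|=|\scal{\pi(g)R(X)^{-1/2}\xi}{R(\Ad_gX)^{1/2}\xi}|\lesssim w(\Ad_gX),
\]
where we used $\norm{R(X)^{-1/2}\xi}^2=1+\norm{{\rm d}\pi(X)\xi}^2\lesssim1$.

\medskip
(D) \emph{The nilradical is good.}
Let $\fz=\fz_1\subset\fz_2\subset\dots\subset\fz_l=\fm$ be its upper central series, and suppose that $\fz_{j-1}$ is good. For $\cc=\fz_j$ and $\fa=\fm$, the set \eqref{eq:set} lies within distance $1$ of $\fz_{j-1}$. It is good by (B), so $\fz_j[\fm]$ is good by (C). The linear map $Y\mapsto\ad Y|_\fm$ on $\fm$ has kernel $\fz$. Hence the remaining elements of $\fz_j$ satisfy $\dist(Y,\fz)\lesssim|Y|^{1/2}$, and they form a good set by (A) and (B). Thus $\fz_j$ is good, and the claim follows by induction.

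\medskip
(E) \emph{The cone $\nn$ is good.}
By (C) and (D), the set $\nn[\fm]$ is good. Let $\fs$ be a simple ideal of $\fg$. If it is compact, then $\nn[\fs]=\{0\}$. Otherwise write $\fg=\fs\oplus\fs'$, where $\fs'$ is the centralizer of $\fs$. The analytic subgroups $S$ and $S'$ commute and generate $G$. So $\pi|_S$ is a factor representation, and since $S$ is of type I, it is a multiple of a nontrivial irreducible representation. The operators $\pi(S')$ preserve the Sobolev norms of $S$. Therefore \eqref{eq:KS} gives \eqref{eq:coef} with $\fa=\fs$, and $\nn[\fs]$ is good.

There are finitely many simple ideals. The elements of $\nn$ not yet covered satisfy $\dist(Y,\fc)\lesssim|Y|^{1/2}$, where the ideal $\fc$ is the common centralizer of $\fm$ and of all simple ideals. By (B), it suffices to check that $\fc=\fz$. Let $X$ belong to the radical of $\fc$. Then $X$ belongs to the radical of $\fg$, so $[X,\fg]\subset\fm$ and $(\ad X)^2=0$. It follows that $X\in\fm\cap\fc=\fz$. Thus $\fc$ is reductive with centre $\fz$. The semisimple ideal $[\fc,\fc]$ is a sum of simple ideals of $\fg$ and centralizes each of them, so it vanishes.

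\medskip
(F) \emph{The set $\oo(\fg)$ is good.}
Let $q(Y)$ be the sum of the squares of the nonleading coefficients of the characteristic polynomial of $\ad Y$. Its zero set is $\nn$. If $Y\in\oo(\fg)$ and $|Y|\ge1$, then $q(Y/|Y|)\lesssim|Y|^{-2}$. The {\L}ojasiewicz inequality gives $\dist(Y,\nn)\lesssim|Y|^{1-\theta}$, and we conclude by (B) and (E).
\end{proof}

\section{The case of an irreducible representation}\label{sec:irr}

We return to a general group $G$, and from now on $U$ is irreducible. Lie groups are allowed to have countably many components.

The quotient $G/\ker U$ is a Lie group if $G$ is one. It is also a Lie group if $G$ is \emph{almost connected}, that is, compact modulo its identity component. Indeed, such a group has arbitrarily small compact normal subgroups with Lie quotient \cite{MoZi55}. A small enough one fixes a nonzero vector, and so it lies in $\ker U$ by irreducibility.

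\begin{theorem}\label{teo:main}
Let $U$ be irreducible and let $H$ be a closed subgroup of $G$. Suppose that $G/\ker U$ is a Lie group, or that $H$ is compact. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a $U$-covariant instrument on $G/H$;
\item[(ii)] $U\subset\Ind_H^G(U|_H)$;
\item[(iii)] $U$ is strongly square integrable modulo $H$.
\end{itemize}
When they hold, there is a $U$-covariant instrument of the form \eqref{eq:luders}. If $H$ is compact, they hold exactly when $U$ is square integrable.
\end{theorem}

\begin{proof}
We saw after Definition \ref{def:strong} that (iii) gives (ii) and the instrument \eqref{eq:luders}. Condition (ii) gives (i) by \eqref{eq:dil} with $D=\Lambda$.

If $H$ is compact, a covariant observable on $\Omega$ lifts to one on $G$ by means of the Haar measure of $H$. So (i) implies square integrability, which implies (iii) by Proposition \ref{prop:normal}.

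It remains to deduce (iii) from (i) when $\bar G=G/\ker U$ is a Lie group. Let $\bar G_0$ be its identity component, $\fg$ its Lie algebra, and $G_0$ the preimage of $\bar G_0$ in $G$. We proceed in steps (A)--(F).

\medskip
(A) \emph{Probes.}
Call $(D,P,W)$ a \emph{probe} if $D$ is a representation of $G$ in a space $\kk$, $P$ is a $D$-covariant observable on $\Omega$, and $W$ is an isometry intertwining $U$ with $D\otimes U$. By (i) and \eqref{eq:dil}, a probe exists. Two operations produce new ones.
\begin{itemize}
\item \emph{Powers.} Put $W_1=W$ and $W_{r+1}=(I_{\kk^{\otimes r}}\otimes W)W_r$. Then $(D^{\otimes r},P\otimes I,W_r)$ is a probe.
\item \emph{Compression.} Let $p$ be a projection commuting with $D$, with $(p\otimes I)W\ne0$. By Schur's lemma, $(p\otimes I)W$ is a multiple of an isometry. So we get a probe on $p\kk$, with observable $pP(\cdot)p$.
\end{itemize}
If $U_x$ is a scalar, then $(D_x\otimes I)W=W$. Such elements $x$ form a normal subgroup, and after a compression we may assume that $D$ is trivial on it. In particular, $D$ is also a representation of $\bar G$. Both operations preserve triviality on a subgroup.

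\medskip
(B) \emph{Reduction to finite centre.}
Let $S$ be a Levi subgroup of $\bar G_0$, and let $\Gamma$ be its intersection with the centre of $\bar G_0$. The group $\Gamma$ is countable. The quotient $S/\Gamma\simeq\Ad S$ is linear and semisimple, so it has finite centre. We claim that $D$ can be taken trivial on $\Gamma$.

All Levi subgroups are conjugate under $\bar G_0$, and a semisimple Lie algebra has a finite group of outer automorphisms. Hence $\Gamma$ is normal in $\bar G$, and its centralizer has finite index. The restriction of $U$ to this centralizer is a finite sum of irreducible representations. Therefore $\hh$ is the sum of finitely many eigenspaces of $\Gamma$. Let $l$ be their number, and let $q_\chi$ be the projection onto the eigenspace of the character $\chi$. The operators $W^{\chi',\chi}=(I\otimes q_{\chi'})Wq_\chi$ satisfy
\[
(D_z\otimes I)W^{\chi',\chi}=\chi(z)\chi'(z)^{-1}W^{\chi',\chi}\qquad\forall z\in\Gamma .
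\]
Since $W_l\ne0$, their composition along some sequence $\chi_0,\dots,\chi_l$ is nonzero. Choose $i<j$ with $\chi_i=\chi_j$. The composition along $\chi_i,\dots,\chi_j$ is then nonzero. It equals $(p\otimes I)W_{j-i}\,q_{\chi_i}$, where $p$ is the tensor product of the eigenprojections of $D|_\Gamma$ for the characters $\chi_k\chi_{k+1}^{-1}$, $i\le k<j$. The product of these characters is trivial. So we can compress $D^{\otimes(j-i)}$ to its $\Gamma$-fixed vectors, which proves the claim.

\medskip
(C) \emph{A uniform exponent.}
Let $D|_{\bar G_0}=\int^\oplus D_s\de s$ be the central decomposition \cite[Sec.~8.4]{Dixmier}, and let $\fk_s$ be the Lie algebra of $\ker D_s$. Almost every $D_s$ is trivial on $\Gamma$. Every simple ideal of $\fg/\fk_s$ lies in the image of the Lie algebra of $S$, so its analytic subgroup in $\bar G_0/\ker D_s$ has finite centre. Thus Proposition \ref{prop:decay} applies to $D_s$ as a representation of $\bar G_0/\ker D_s$.

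Let $\Sigma_\eps$ be the set of $s$ for which some nonzero vector satisfies \eqref{eq:decay} on $\oo(\fg/\fk_s)$. The map $s\mapsto\fk_s$ is measurable, since $\{(s,Y)\mid Y\in\fk_s\}$ is Borel. The bound \eqref{eq:decay} can be tested on a countable dense set of $Y$. So $\Sigma_\eps$ is, up to a null set, the projection of a Borel set, and it is measurable. The union of the sets $\Sigma_{1/j}$ is conull.

Each $D_g$, $g\in G$, normalizes $D(G_0)''$ and its centre. It therefore induces a nonsingular transformation $s\mapsto gs$, and it decomposes into unitaries that carry $D_s(x)$ to $D_{gs}(gxg^{-1})$. It follows that $\fk_{gs}=\Ad_g\fk_s$ almost everywhere, and that the diagonal projection defined by $\Sigma_\eps$ commutes with $D$. After one more compression, we may assume that a single exponent $\eps>0$ works for almost all $s$.

The map $s\mapsto\fk_s$ defines a $D$-covariant projection valued measure $\Pi$ on the space of ideals of $\fg$. We abbreviate $\Ad_g\fn$ to $g\fn$.

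\medskip
(D) \emph{A countable family of ideals.}
Let $\Pi_r$ be the image of $\Pi^{\otimes r}$ under the map $(\fk_1,\dots,\fk_r)\mapsto\fk_1\cap\dots\cap\fk_r$. The projection $p_{r,j}=\Pi_r(\{\fn\mid\dim\fn=j\})$ commutes with $D^{\otimes r}$. Among the pairs $(r,j)$ with $(p_{r,j}\otimes I)W_r\ne0$, fix one with $j$ minimal. For an ideal $\fn$ let $\kk_\fn\subset\kk^{\otimes r}$ be the range of $\Pi_r(\{\fn\})$, and put
\[
\mathcal A=\{\fn\mid\dim\fn=j,\ \kk_\fn\neq0\}.
\]
This set is countable and $G$-invariant, and $D_g^{\otimes r}\kk_\fn=\kk_{g\fn}$. We claim that
\begin{equation}\label{eq:atoms}
U\subset V_m\otimes U\quad\forall m\ge2,
\end{equation}
where $V_m$ is the restriction of $D^{\otimes rm}$ to $\bigoplus_{\fn\in\mathcal A}\kk_\fn^{\otimes m}$.

By (A), the operator $(p_{r,j}^{\otimes m}\otimes I)W_{rm}$ is a nonzero multiple of an intertwining isometry. For $j'<j$, the projection $p_{rm,j'}$ commutes with $p_{r,j}^{\otimes m}$, and $(p_{rm,j'}\otimes I)W_{rm}=0$ by minimality. So on the range of our isometry, the measure $\Pi_r^{\otimes m}\otimes I$ is concentrated on the $m$-tuples of $j$-dimensional ideals whose intersection also has dimension $j$. These are the constant tuples. By Fubini's theorem, a product of $m\ge2$ measures charges the diagonal only through atoms. The corresponding spectral subspace is thus $\bigoplus_{\fn\in\mathcal A}\kk_\fn^{\otimes m}$, and \eqref{eq:atoms} follows.

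\medskip
(E) \emph{Observables on the Lie algebras $\fg/\fn$.}
Fix $m$ with $2m\eps>\dim\fg$, and let $R(Y)$ be defined by \eqref{eq:R} with $\pi=D$. For $\fn\in\mathcal A$, the space $\kk_\fn^{\otimes m}$ is a direct integral over the tuples $(s_1,\dots,s_{rm})$ such that, in each of the $m$ consecutive blocks of length $r$, the ideals $\fk_{s_i}$ intersect in $\fn$. Hence the restriction of $R(Y)^{\otimes rm}$ to this space depends only on the class of $Y$ in $\fg/\fn$. Choose a Lebesgue measure on $\fg/\fn$ and define, on its maximal domain, the operator
\[
T_\fn:\kk_\fn^{\otimes m}\to L^2(\oo(\fg/\fn))\otimes\kk_\fn^{\otimes m},\qquad(T_\fn\eta)(Y)=(R(Y)^{1/2})^{\otimes rm}\eta .
\]
It is closed and injective. We show that it is densely defined.

Fix a fibre, and take in it a product $\eta$ of vectors that satisfy \eqref{eq:decay}. The set $\oo(\fg/\fn)$ projects into each $\oo(\fg/\fk_{s_i})$. In each block we have $\max_i\dist(Y,\fk_{s_i})\gtrsim\dist(Y,\fn)$. Consequently
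\[
\norm{(R(Y)^{1/2})^{\otimes rm}\eta}\lesssim(1+\dist(Y,\fn))^{-m\eps}\qquad\text{on }\oo(\fg/\fn),
\]
and this bound is square integrable. So the analogue of $T_\fn$ is densely defined in almost every fibre.

To pass to the direct integral, let $B_k$ be the integral of $R(Y)^{\otimes rm}$ over the part of $\oo(\fg/\fn)$ in the ball of radius $k$. Let $J$ be the decreasing limit of $(I+B_k)^{-1}$. The domain of $T_\fn$ consists of the vectors with $\sup_k\scal{B_k\eta}{\eta}<\infty$. It is orthogonal to $\ker J$ by the Cauchy--Schwarz inequality. It contains the range of $J^{1/2}$, because $J^{1/2}(I+B_k)J^{1/2}\le I$. Thus it is dense if and only if $J$ is injective, and the same equivalence holds in each fibre. Since $J$ is decomposable, $T_\fn$ is densely defined.

The polar decomposition $T_\fn=\Theta_\fn|T_\fn|$ now gives an isometry $\Theta_\fn$. For $g\in G$, the map $\Ad_g$ induces a unitary $u_g$ from $L^2(\oo(\fg/\fn))$ onto $L^2(\oo(\fg/g\fn))$, and
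\[
T_{g\fn}D_g^{\otimes rm}=c\,(u_g\otimes D_g^{\otimes rm})T_\fn ,
\]
where the constant $c=c(g,\fn)>0$ comes from the Jacobian. By uniqueness of the polar decomposition, the isometries $\Theta_\fn$ satisfy the same relation with $c=1$. Therefore $F_\fn(X)=\Theta_\fn^*(1_X\otimes I)\Theta_\fn$ is an observable on $\fg/\fn$, and $D_g^{\otimes rm}$ carries $F_\fn(X)$ to $F_{g\fn}(\Ad_gX)$.

\medskip
(F) \emph{Smearing.}
Let $N_\fn$ be the kernel of the representation of $G_0$ in $\kk_\fn$. Then $gN_\fn g^{-1}=N_{g\fn}$, and $G_0/N_\fn$ is a connected Lie group whose Lie algebra is a quotient of $\fg/\fn$. Let $P_\fn$ be the compression of $P\otimes I$ to $\kk_\fn$. By covariance, $P_\fn(xX)=P_\fn(X)$ for all $x\in N_\fn$.

The $G_0$-orbits in $\Omega$ are open and countably many. Let $\Omega_\fn$ be the union of those that carry an $N_\fn$-invariant probability measure. Then $P_\fn(\Omega_\fn)=I$. For $\omega\in\Omega_\fn$, let $\tau_{\fn,\omega}$ be the measure given by Lemma \ref{lem:tau}, applied to $G_0$, $N_\fn$ and the orbit $G_0\omega$. By uniqueness, $\tau_{g\fn,g\omega}=g\tau_{\fn,\omega}$ for all $g\in G$. In particular, $\tau_{\fn,\omega}$ is Borel in $\omega$.

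Put $n=1+\dim\fg$ and consider the $G$-space
\[
\Xi=\{(\fn,Y_1,\dots,Y_n,\omega)\mid\fn\in\mathcal A,\ \text{the }Y_i\text{ span }\fg/\fn,\ \omega\in\Omega_\fn\}.
\]
The observable $F_\fn^{\otimes n}$ vanishes on Lebesgue null sets, so it is concentrated on spanning tuples. Hence $\bigoplus_\fn F_\fn^{\otimes n}\otimes P_\fn$ is a $V_{mn+1}$-covariant observable on $\Xi$. Tensoring it with $I$ and compressing by the isometry of \eqref{eq:atoms}, we obtain a $U$-covariant observable on $\Xi$.

Let $\gamma$ be the standard Gaussian measure on $\R^n$. For $y=(\fn,Y_1,\dots,Y_n,\omega)$ put
\[
\nu_y=\int_{\R^n}\exp(t_1Y_1+\dots+t_nY_n)\,\tau_{\fn,\omega}\de\gamma(t).
\]
Here the exponential takes values in $G_0/N_\fn$, which acts on $N_\fn$-invariant measures. By construction $\nu_{gy}=g\nu_y$. The exponential map is analytic and nonsingular at $0$, hence nonsingular almost everywhere. Since the $Y_i$ span $\fg/\fn$, the image of $\gamma$ in $G_0/N_\fn$ is therefore absolutely continuous. By \eqref{eq:null} we get $\nu_y\ll\mu$. Lemma \ref{lem:smear} now gives (iii).
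\end{proof}

For connected groups the proof gives some further information.

\begin{corollary}\label{cor:frames}
Let $G$ be connected, and suppose that there is a $U$-covariant instrument on $\Omega$. Then there is a closed normal subgroup $N$, containing the centre of $G$, with the following properties: $G/N$ is a Lie group, $N$ preserves a probability measure on $\Omega$, and there is a $U$-covariant observable on the set of ordered bases of the Lie algebra of $G/N$.
\end{corollary}

\begin{proof}
Now $G=G_0$, so each $\kk_\fn$ is $G$-invariant. By irreducibility, we may replace $V_{mn+1}$ in \eqref{eq:atoms} by one of its summands, with index $\fn$ say. Take $N=N_\fn$, which contains the centre by step (A). The images of the first $\dim(G/N)$ vectors $Y_i$ form a basis of the Lie algebra of $G/N$ outside a Lebesgue null set.
\end{proof}

\section{The case of an algebraic group}\label{sec:alg}

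For algebraic groups, the sufficient condition of Proposition \ref{prop:normal} is also necessary. The subgroup $H$ need not be algebraic.

\begin{theorem}\label{teo:alg}
Let $G$ be connected. Suppose that its quotient by some closed central subgroup is the identity component of a linear real algebraic group. Let $U$ be irreducible and $H$ closed. Then there is a $U$-covariant instrument on $G/H$ if and only if $U$ is square integrable modulo some closed normal subgroup that preserves a probability measure on $G/H$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:normal}. For necessity, take $N$ from Corollary \ref{cor:frames}. Let $\bar\fg$ be the Lie algebra of $G/N$, and $Z/N$ the centre of $G/N$. The action of $G$ on $\bar\fg$ is a quotient of the adjoint representation of the algebraic group in the hypothesis, so it is algebraic. Hence its image $G/Z$ is closed in $GL(\bar\fg)$, and $Z/N$ has finitely many components. A Borel section for the cosets of this image gives an equivariant Borel map from the set of bases of $\bar\fg$ to $G/Z$. By Proposition \ref{prop:normal},
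\begin{equation}\label{eq:stage}
U\subset\Ind_Z^G(U|_Z).
\end{equation}

Let $L$ be the closure of $NH$, and $L_1$ the closure of $ZL$. Then $L$ is normal in $L_1$, and $Z/N$ has dense image in the Lie group $Q=L_1/L$. So $Q$ is Abelian with finitely many components. If $Q_c$ is its maximal compact subgroup, then $Q/Q_c$ is a vector group. The group $Z/N$ is the product of a vector group and a compact group, so its dense image in $Q/Q_c$ is all of $Q/Q_c$. Let $M$ be the kernel of $Z\to Q/Q_c$. It is normal in $G$, because $M/N$ is central in $G/N$.

A Borel section $G/L_1\to G$ identifies $G/L$ with $G/L_1\times Q$, where $Z$ acts by translations of the second factor. We thus have $Z$-equivariant Borel maps
\[
\Omega\to G/L\to Q\to Q/Q_c\simeq Z/M .
\]
They carry the observable of the given instrument to a $U|_Z$-covariant observable on $Z/M$. Hence $U|_Z\subset\Ind_M^Z(U|_M)$, by Proposition \ref{prop:normal} again. With \eqref{eq:stage} and induction in stages, this shows that $U$ is square integrable modulo $M$.

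Finally, let $\tau$ be the $L$-invariant probability measure on $L/H$ given by Lemma \ref{lem:tau}. Then $\int_{Q_c}q\tau\de q$ is an $M$-invariant probability measure on $\Omega$.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $G$ be a connected simple Lie group with finite centre, $U$ irreducible and $H$ closed. There is a $U$-covariant instrument on $G/H$ if and only if $U$ is square integrable or $G/H$ has a finite invariant measure.
\end{corollary}

\begin{proof}
The adjoint group is the identity component of ${\rm Aut}(\fg)$, so Theorem \ref{teo:alg} applies. Proper closed normal subgroups are finite, and square integrability modulo a finite subgroup is square integrability.
\end{proof}

For instance, an irreducible principal series representation of $SL(2,\R)$ has a covariant projection valued measure on the projective line, but it has no covariant instrument there.

\begin{example}
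Let $G=\R^4\rtimes SL(2,\C)$. Its closed normal subgroups are $\{e\}$, $\{\pm1\}$, $\R^4$, $\R^4\times\{\pm1\}$ and $G$. The representation $U$ of an elementary particle is not square integrable, since its momentum spectrum is a Lebesgue null set.

If the mass is positive, $U$ is induced from $\R^4\rtimes SU(2)$. As $SU(2)$ is compact, the momentum observable lifts to $G/\R^4$, so $U$ is square integrable modulo $\R^4$. Hence a covariant instrument on $G/H$ exists exactly when the translations preserve a probability measure on $G/H$.

If the mass is zero and the helicity is finite, then $U$ is square integrable modulo neither $\R^4$ nor $\R^4\times\{\pm1\}$. Indeed, let $E$ be a covariant observable on the Lorentz group, and let $X$ be compact. Then $E(X)$ commutes with the translations, so it is the multiplication by a function $\phi\ge0$ on the light cone. Covariance gives $\int\phi(g^{-1}p)\de g<\infty$ for almost all $p$. The stabilizer of $p$ is noncompact, so $\phi=0$, which contradicts the normalization of $E$. Hence a covariant instrument on $G/H$ exists only when $G/H$ has a finite invariant measure. In particular, there is none on the light cone or on the celestial sphere.
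\end{example}

\begin{example}
Unlike Theorem \ref{teo:main}, Theorem \ref{teo:alg} does not extend to all connected Lie groups. Let $G=\C^2\rtimes\R^3$, where $(t,a,b)$ acts by ${\rm diag}(e^{a+it},e^{b+i\sqrt2t})$. Let $\Omega=\C^2$ and $U=\Lambda$. The group $G$ has dense image in $(\C\rtimes\C^\times)^2$, and $U$ extends to an irreducible square integrable representation of that group. So $U$ is irreducible and has a covariant instrument on $\Omega$. Every nontrivial normal subgroup of $G$ contains a nonzero translation, and so it preserves no probability measure on $\Omega$. Yet $U$ is not square integrable on $G$, because $U_{(t_j,0,0)}\to I$ strongly along some sequence $t_j\to\infty$.
\end{example}

\section{A totally disconnected counterexample}\label{sec:counter}

It is natural to ask whether Theorem \ref{teo:main} holds for every $G$ and $H$. It does not.

\begin{theorem}\label{teo:counter}
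There are a totally disconnected, locally compact, second countable group $G$, a closed subgroup $H$ and an irreducible representation $U$ such that a $U$-covariant instrument on $G/H$ exists but $U\not\subset\Ind_H^G(U|_H)$.
\end{theorem}

\begin{proof}
Let $F=\mathbb Q_p$, and let $\alpha$ be the natural representation of $Q_1=F^2\rtimes SL(2,F)$ in $L^2(F^2)$. By Fourier transformation, $\alpha$ is induced from $F^2\rtimes J$ by a nontrivial character of $F^2$, where $J$ is the unipotent group that stabilizes this character. By Mackey's theory of semidirect products \cite[Ch.~6]{Folland}, $\alpha$ is irreducible.

We first note that
\begin{equation}\label{eq:alpha}
1\not\subset\alpha,\qquad\alpha\not\subset\alpha\otimes\alpha .
\end{equation}
The first relation is clear. The substitution $(x,x')\mapsto(x,x'-x)$ gives $\alpha\otimes\alpha\simeq\alpha\otimes\alpha_0$, where $\alpha_0$ is the linear action of $SL(2,F)$ in $L^2(F^2)$, with translations acting trivially. By Mackey's theory, the intertwiners from $\alpha$ to $\alpha\otimes\alpha_0$ correspond to the $J$-fixed vectors of $\alpha_0$. As $J$ acts by shears, the only such vector is $0$.

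Put $Q=Q_1\times\{\pm1\}$ and $\pi(q,\pm1)=\pm\alpha(q)$, and extend $\alpha$ to $Q$ trivially on $\{\pm1\}$. The compact open subgroup $K=(\Z_p^2\rtimes SL(2,\Z_p))\times\{1\}$ fixes the unit vector $\xi=1_{\Z_p^2}$. Let $G_1$ be the restricted product, relative to $K$, of copies of $Q$ indexed by $\Z$. Let $G=G_1\rtimes\Z$, with $\Z$ acting by the shift. The group $G$ acts transitively on $\Omega=\Z\times F^2$: the shift moves the first coordinate, and $x\in G_1$ acts on $\{k\}\times F^2$ through the $Q_1$-component of $x_k$. Let $H$ be a stabilizer.

For $n\in\Z$, let $U_n(x)=\bigotimes_{k\ge n}\pi(x_k)$ act in the infinite tensor product $\hh_n=\bigotimes_{k\ge n}(L^2(F^2),\xi)$. These representations of $G_1$ are irreducible, being restricted tensor products of irreducible ones. They are pairwise inequivalent, since their kernels differ. The shift maps $\hh_n$ onto $\hh_{n+1}$. We therefore get an irreducible representation $U$ of $G$ in $\hh=\bigoplus_n\hh_n$.

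Let $D$ be the representation in $L^2(\Omega)=\bigoplus_kL^2(F^2)$ in which $x\in G_1$ acts on the $k$-th summand by $\pi(x_k)$, and the shift permutes the summands. Multiplication by characteristic functions is a $D$-covariant projection valued measure. Identify the first factor of $\hh_n=L^2(F^2)\otimes\hh_{n+1}$ with the $n$-th summand of $L^2(\Omega)$. This gives an isometry intertwining $U$ with $D\otimes U$, and hence a $U$-covariant instrument on $\Omega$.

Suppose that $U\subset\Lambda\otimes U$. Then, for some $n$, $n'$ and $k$, there is a nonzero $G_1$-intertwiner from $U_n$ to the representation $x\mapsto\alpha(x_k)\otimes U_{n'}(x)$. Restricting to the $k$-th copy of $Q$, we get $\beta\subset\alpha\otimes\beta'$ for some $\beta,\beta'\in\{1,\pi\}$. The action of $\{\pm1\}$ forces $\beta=\beta'$, and this contradicts \eqref{eq:alpha}.
\end{proof}

\section{Covariant instruments and projective representations}\label{sec:proj}

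Let $U$ be a projective representation of $G$. As in \cite[Sec.~5]{CHT09}, we lift it to a representation $\tilde U$ of the associated central extension $\tilde G$ of $G$ by the circle group \cite{Vara85}. If $\tilde H$ is the preimage of $H$, then $\tilde G/\tilde H=\Omega$, and $U$ and $\tilde U$ have the same covariant instruments and observables. So Theorem \ref{teo:structure} applies, with the G{\aa}rding domain of $\tilde U$. Definition \ref{def:strong} is unaffected by phase factors, and so is square integrability modulo a normal subgroup of $G$.

\begin{corollary}
Let $U$ be an irreducible projective representation of a Lie group or an almost connected group $G$, and let $H$ be closed. The following conditions are equivalent: there is a $U$-covariant instrument on $G/H$; $U\subset\Lambda\otimes U$; $U$ is strongly square integrable modulo $H$. If $G$ is the identity component of a linear real algebraic group, then the criterion of Theorem \ref{teo:alg} holds as well.
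\end{corollary}

\begin{proof}
The group $\tilde G$ is Lie, almost connected or connected whenever $G$ is. Apply Theorems \ref{teo:main} and \ref{teo:alg} to $\tilde U$. The subgroup $M$ constructed in the proof of Theorem \ref{teo:alg} contains the centre of $\tilde G$, so it is the preimage of a closed normal subgroup of $G$.
\end{proof}

\end{document}
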